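# Gaussian Half-Duplex Relay Networks: Capacity to Within One Bit per Relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source communicates with a destination through $N$ single-antenna half-duplex relays in a Gaussian network of arbitrary topology. It is proved that a scheme with deterministic switch achieves the cut-set bound to within $N+3/4$ bits. The smallest gap previously known was $1.96(N+2)$ bits. The new gap holds for any number of antennas at the destination, and in this generality its leading term is optimal for deterministic switch: there are networks in which every such scheme falls $N-o(N)$ bits short of capacity. When the destination has a single antenna, the shortfall can still be $0.694N-o(N)$ bits.

**Index Terms:** Relay networks, half-duplex, constant gap, cut-set bound, distributed decode-forward, random switch.

## I. Introduction

Relays extend the range and raise the throughput of wireless links. A Full-Duplex (FD) relay listens while it transmits, whereas a Half-Duplex (HD) relay must choose one of the two in each slot. The choice may be fixed in advance (*deterministic switch*), or it may depend on the data and so carry information (*random switch*). The capacity of HD networks is unknown. We ask how closely the cut-set bound approximates it, and how much is lost by fixing the schedule.

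### A. Related Work

*Single Relay Networks:* The cut-set bound and the basic relaying strategies are due to Cover and El Gamal [3]. Kramer [4] treated the listen/transmit state as a channel input and showed that random switch can increase the rate. Cardone, Tuninetti, Knopp and Salim [1] proved a gap of 1 bit for one HD relay.

*Multiple Relay Networks:* Gaps independent of the channel gains originate with Avestimehr, Diggavi and Tse [5]. Özgür and Diggavi [6] obtained a linear gap for HD networks that accounts for random switch. Using noisy network coding [7], the authors of [1] obtained a gap of about $\frac{N+2}{2}\log_2(4(N+2))$ bits, which they reduced to $1.96(N+2)$ bits in [2].

For FD networks, the Distributed Decode-Forward (DDF) scheme of Lim, Kim and Kim [8] has a gap of half a bit per node per real dimension, that is, $N+2$ bits for complex channels. Courtade and Özgür [10], together with Wu and Özgür [11], showed that the FD gap cannot be sublinear.

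Random switch raises the cut-set bound by at most one bit per relay (see, e.g., [9]). The analyses in [1], [2] pay this bit in addition to the beamforming and coding losses.

### B. Contributions

1. We bound the output entropy of a Gaussian channel with a random set of active inputs. The bound shows that a cut cannot offer both a large beamforming gain and the full switch gain.
2. We combine this bound with DDF and suitably correlated inputs to prove a gap of $N+3/4$ bits.
3. We show that the loss due to deterministic switch can be $N-o(N)$ bits with a multi-antenna destination, and $0.694N-o(N)$ bits with a single-antenna one.

### C. Paper Organization

Section II gives the model and the main results. Sections III and IV present the upper and lower bounds, and Section V compares them. Section VI treats tightness, and Section VII concludes. The longer proofs are in the appendices.

## II. System Model

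Logarithms are natural, so one bit equals $\log 2$. The binary entropy function is $\mathcal H$, and $^*$ denotes conjugate transpose.

The source is node $0$ and the relays are nodes $1,\dots,N$. Each has one antenna. The destination has $M\ge1$ antennas. Relay $k$ listens if $S_k=0$ and transmits if $S_k=1$, and $S_0=1$. The outputs are
$$
Y_k=(1-S_k)\sum_{j=0}^N h_{kj}S_jX_j+Z_k,\qquad Y_d=\sum_{j=0}^N h_{dj}S_jX_j+Z_d,
$$
where $h_{kj}\in\mathbb C$ and $h_{dj}\in\mathbb C^M$ are known to all nodes. The noise components are independent $\mathcal{CN}(0,1)$, and each input has average power at most 1. The case $M=1$ is the model of [1], [2].

Let $C$ be the capacity, and let $C^{\rm det}$ be the supremum of the rates achievable with deterministic switch. A cut is specified by the set $\mathcal A\subseteq[1:N]$ of relays on the source side. The cut-set bound [4], [15] is
$$
C^{\rm cs}=\sup\min_{\mathcal A}I_{\mathcal A},\qquad 
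I_{\mathcal A}=I(X_0,X_{\mathcal A},S_{\mathcal A};Y_{\mathcal A^c},Y_d\mid X_{\mathcal A^c},S_{\mathcal A^c}),
$$
where the supremum is over all laws of $(X,S)$ that meet the power constraints. Thus $C^{\rm det}\le C\le C^{\rm cs}$. Replacing $X_k$ by $S_kX_k$ does not decrease any $I_{\mathcal A}$, so we assume that $X_k=0$ whenever $S_k=0$.

**Theorem 1.** *For all $N$, $M$ and all channel gains,*
$$
C^{\rm cs}-C^{\rm det}\le N+\tfrac34\ \text{ bits}.
$$

**Theorem 2.** *Let $\mathsf L(N,M)$ be the supremum of $C-C^{\rm det}$, in bits, over all channel gains. Then*
$$
\lim_{N\to\infty}\frac{\sup_M\mathsf L(N,M)}{N}=1,\qquad
\liminf_{N\to\infty}\frac{\mathsf L(N,1)}{N}\ge\log_2\frac{1+\sqrt5}{2}=0.694\ldots
$$

**Remark 1.** Theorem 2 concerns the capacity itself. Hence no improvement of the outer bound can lower the leading term of Theorem 1 for deterministic switch and arbitrary $M$. For $N=M=1$, the 1-bit gap of [1] remains the better result.

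We use the following notation. For a state $s\in\{0,1\}^N$, the symbol $K$ denotes a positive definite matrix indexed by the transmitting nodes, including the source. Given a cut $\mathcal A$, block 1 of $K$ corresponds to the transmitters in $\{0\}\cup\mathcal A$, and block 2 to those in $\mathcal A^c$. Let $G$ be the channel matrix from block 1 to the destination and the listening relays in $\mathcal A^c$. Define
$$
L=G^*G(I+G^*G)^{-1},\qquad \widehat K=K_{11}-K_{12}K_{22}^{-1}K_{21},\qquad
c_{\mathcal A,s}(K)=\log\det(I+G\widehat KG^*).
$$
Then $0\preceq L\prec I$, and
$$
c_{\mathcal A,s}(K)=c_{\mathcal A,s}(I)+\log\det\big(I-L^{1/2}(I-\widehat K)L^{1/2}\big).\tag{1}
$$

## III. Upper Bound

The first result uses the standard method of bounding an entropy through an auxiliary output density (see, e.g., [12]). The new ingredient is the choice of that density.

**Proposition 1.** *Let $F$ be a matrix with $n$ columns. For $B\subseteq[1:n]$, let $F_B$ consist of the columns in $B$, and put $W_B=F_B^*F_B$ and $L_B=W_B(I+W_B)^{-1}$. Let $\mathcal B$ be a random subset of $[1:n]$, and let $X$ have finite second moments and vanish outside $\mathcal B$. If $Z\sim\mathcal{CN}(0,I)$ is independent of $(X,\mathcal B)$, then*
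$$
h(FX+Z)-h(Z)\le n\log2+\mathbb E\big[\log\det(I+W_{\mathcal B})+X_{\mathcal B}^*L_{\mathcal B}X_{\mathcal B}-\operatorname{tr}L_{\mathcal B}-\log\det(2I-L_{\mathcal B})\big].
$$

*Proof:* See Appendix A. ∎

The last term returns up to one bit for each input direction that the channel attenuates. These are the directions from which a beamformer withdraws power, so this term can pay for the beamforming gain.

**Proposition 2.** *Consider any input law with finite second moments. For each state $s$, let $K_s\succ0$ dominate the second-moment matrix of the transmitted inputs given $S=s$. Then*
$$
I_{\mathcal A}\le\big(|\mathcal A|+\tfrac34\big)\log2+\mathbb E\,u_{\mathcal A,S}(K_S),
$$
*where*
$$
u_{\mathcal A,s}(K)=\tfrac14c_{\mathcal A,s}(K)+\tfrac34\big[c_{\mathcal A,s}(I)+\operatorname{tr}L(K_{11}-I)\big]-\tfrac12\operatorname{tr}(I-L).
$$

*Proof:* Revealing $S_{\mathcal A}$ costs at most $|\mathcal A|$ bits. As in [1], the maximum entropy property of the Gaussian law then gives
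$$
I_{\mathcal A}\le|\mathcal A|\log2+\mathbb E\,c_{\mathcal A,S}(K_S).\tag{2}
$$
For a second bound, subtract the contribution of $X_{\mathcal A^c}$ from the outputs, and then drop $X_{\mathcal A^c}$ from the conditioning in the output entropy. Apply Proposition 1 with $n=|\mathcal A|+1$, conditionally on each value of $S_{\mathcal A^c}$. This gives
$$
I_{\mathcal A}\le(|\mathcal A|+1)\log2+\mathbb E\big[c_{\mathcal A,S}(I)+\operatorname{tr}L((K_S)_{11}-I)-\log\det(2I-L)\big].\tag{3}
$$
Add (2) and (3) with weights $1/4$ and $3/4$. The claim follows because $\frac34\log(1+x)\ge\frac34x\log2\ge\frac x2$ on $[0,1]$. ∎

## IV. Lower Bound Based on Distributed Decode-Forward

We use the unicast DDF bound of [8]. For any joint law of the inputs $X_0,\dots,X_N$ and auxiliary variables $U_1,\dots,U_N$, with the outputs generated from the inputs by the channel, the capacity of a memoryless relay network is at least
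$$
\min_{\mathcal A}\Big\{I(X_0,X_{\mathcal A};U_{\mathcal A^c},Y_d\mid X_{\mathcal A^c})
-\sum_{k\in\mathcal A^c}\big[I(U_k;U_{\mathcal A^c_k},X_{[0:N]}\mid X_k,Y_k)+I(X_k;X_{\mathcal A^c_k})\big]\Big\},\tag{4}
$$
where $\mathcal A_k^c=\mathcal A^c\cap[1:k-1]$. For Gaussian networks the inputs must meet the power constraints.

Define
$$
r_{\mathcal A,s}(K)=c_{\mathcal A,s}(K)-\sum_{k\in\mathcal A^c:\,s_k=0}\log2-\sum_{k\in\mathcal A^c:\,s_k=1}\log K_{kk}+\log\det K_{22},
$$
and set $K_{kk}=0$ for a listening relay $k$.

**Proposition 3.** *Let $(S,K)$ be random with finitely many values, and suppose $\mathbb EK_{kk}\le1$ for all $k$. Then $C^{\rm det}\ge\min_{\mathcal A}\mathbb E\,r_{\mathcal A,S}(K)$.*

*Proof:* By continuity we may assume that the probabilities are rational. Fix a frame of slots in which each pair $(s,K)$ occurs with its prescribed frequency. Apply (4) to frames, with variables that are independent across slots.

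In a slot of type $(s,K)$, the transmitters use inputs $\mathcal{CN}(0,K)$ and have $U_k=0$. Following [8], a listening relay has $U_k=\sum_jh_{kj}X_j+Z_k'$, where $Z_k'\sim\mathcal{CN}(0,1)$ is independent of everything else.

The slot contributes $c_{\mathcal A,s}(K)$ to the first term of (4). The penalty of a listening relay is
$$
h(U_k\mid Y_k)-h(Z_k')\le h(Z_k'-Z_k)-h(Z_k')=\log2.
$$
The penalties of the transmitters in $\mathcal A^c$ add up to $\sum_k\log K_{kk}-\log\det K_{22}$. ∎

## V. Analytical Gap

We compare the two bounds after putting a price on power. The next two propositions turn an arbitrary covariance in the upper bound into one suited to DDF.

**Proposition 4.** *Fix a state $s$ and a probability vector $(\mu_{\mathcal A})$ on the cuts. For each $K\succ0$ there is a matrix $K^\circ$ with $0\prec K^\circ\preceq I$ and*
$$
\sum_{\mathcal A}\mu_{\mathcal A}u_{\mathcal A,s}(K)-\operatorname{tr}K\le\sum_{\mathcal A}\mu_{\mathcal A}u_{\mathcal A,s}(K^\circ)-\operatorname{tr}K^\circ .
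$$

**Proposition 5.** *If $0\prec K\preceq I$ and $K'=(I+K)/2$, then for every cut*
$$
u_{\mathcal A,s}(K)-\operatorname{tr}K\le r_{\mathcal A,s}(K')-\operatorname{tr}K'+|\mathcal A^c|\log2 .
$$

*Proofs:* See Appendices B and C. ∎

A relay therefore costs one bit in Proposition 2 if it is on the source side, and one bit in Proposition 5 otherwise.

*Proof of Theorem 1:* Consider the convex hull of the vectors $\big((r_{\mathcal A,s}(K))_{\mathcal A},(1-K_{kk})_k\big)$ over all $(s,K)$. By Proposition 3, it is disjoint from the open convex set
$$
\{(x,y):\ x_{\mathcal A}>C^{\rm det}\text{ for all }\mathcal A,\ \ y_k>0\text{ for all }k\}.
$$
A separating hyperplane gives $\mu_{\mathcal A},\nu_k\ge0$, not all zero, such that for all $(s,K)$
$$
\sum_{\mathcal A}\mu_{\mathcal A}r_{\mathcal A,s}(K)+\sum_{k=0}^N\nu_k(1-K_{kk})\le C^{\rm det}\sum_{\mathcal A}\mu_{\mathcal A}.
$$
Taking $K=I/2$ shows that $\mu\ne0$, so we normalize $\sum\mu_{\mathcal A}=1$. Now increase every $\nu_k$ by $\epsilon>0$. This raises the left side by at most $(N+1)\epsilon$.

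Multiply input $k$ by $\sqrt{\nu_k}$ and divide its channel gains by $\sqrt{\nu_k}$. This change of units preserves the values of $I_{\mathcal A}$ and $r_{\mathcal A,s}$. In the new units the power constraints are $\mathbb E|X_k|^2\le\nu_k$, and for all $(s,K)$
$$
\sum_{\mathcal A}\mu_{\mathcal A}r_{\mathcal A,s}(K)-\operatorname{tr}K\le C^{\rm det}-\sum_k\nu_k+(N+1)\epsilon.\tag{5}
$$

Take any admissible input law. Let $K_s$ be its conditional second-moment matrix plus $\epsilon I$, so that $\mathbb E\operatorname{tr}K_S\le\sum_k\nu_k+(N+1)\epsilon$. Propositions 2, 4 and 5 hold for arbitrary gains and do not involve the power constraints, so they apply in the new units. With $K_s'=(I+K_s^\circ)/2$, they give
$$
\begin{aligned}
\min_{\mathcal A}I_{\mathcal A}\le\sum_{\mathcal A}\mu_{\mathcal A}I_{\mathcal A}
&\le\big(N+\tfrac34\big)\log2+\mathbb E\Big[\sum_{\mathcal A}\mu_{\mathcal A}r_{\mathcal A,S}(K_S')-\operatorname{tr}K_S'\Big]+\mathbb E\operatorname{tr}K_S\\
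&\le\big(N+\tfrac34\big)\log2+C^{\rm det}+2(N+1)\epsilon,
\end{aligned}
$$
where the last step uses (5). Take the supremum over input laws and let $\epsilon\to0$. ∎

## VI. Networks with a Large Random-Switch Gain

We first measure the value of the switch on a single multiple-access channel. Fix $\tau\in(0,1)$ and $V\in\mathbb C^{m\times k}$. Call an input *on-off* if it is $0$ with probability $1-\tau$ and $\mathcal{CN}(0,1/\tau)$ otherwise. For $X$ with independent on-off entries, put $J=I(X;VX+Z)$. Also define
$$
\Phi(t)=\tau k+\max_{\mathbb E|\mathcal B|\le tk}\mathbb E\log\det\Big(I+\frac{V_{\mathcal B}V_{\mathcal B}^*}{e\tau}\Big),\qquad \Delta=J-\Phi(\tau).
$$
The maximum is over random subsets $\mathcal B$ of $[1:k]$. It is the value of a linear program and is continuous in $t$.

The quantity $\Phi(t)$ bounds the rate of fixed schedules in which the inputs are active a fraction $t$ of the time. The next result embeds many copies of $V$ in a network that forces $t$ to be at most about $\tau$.

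**Proposition 6.** *For all $V$ and $\tau$,*
$$
\liminf_{N\to\infty}\frac{\sup_M\mathsf L(N,M)}N\ge\frac{\Delta}{(k+1)\log2},\qquad
\liminf_{N\to\infty}\frac{\mathsf L(N,1)}N\ge\frac{\Delta}{(k+m+1)\log2}.
$$

**Proposition 7.** *Let $\tau\in(0,1)$ and $\delta>0$. For all large $k$ there is a matrix $V$ with $m\le(\tau+\delta)k$ and $\Delta\ge(\mathcal H(\tau)-\delta)k$.*

*Proofs:* See Appendices D and E. ∎

*Proof of Theorem 2:* Combine the two propositions, letting $k\to\infty$ and then $\delta\to0$. The two lower limits are at least $\mathcal H(\tau)/\log2$ and $\mathcal H(\tau)/((1+\tau)\log2)$, respectively.

For the first, take $\tau=1/2$. Theorem 1 gives the matching upper bound.

For the second, let $\varphi=(1+\sqrt5)/2$ and $\tau=\varphi^{-2}$. Then $1-\tau=\varphi^{-1}$, so $\mathcal H(\tau)=(1+\tau)\log\varphi$. ∎

## VII. Conclusions

Deterministic switch achieves the cut-set bound of every Gaussian HD relay network to within $N+3/4$ bits. With an arbitrary number of destination antennas, its worst-case loss is asymptotically exactly one bit per relay, whether it is measured from the cut-set bound or from capacity.

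Two questions are not settled here. For a single-antenna destination, the optimal constant for deterministic switch is only shown to lie between $0.694$ and $1$. The optimal gap to the cut-set bound over all schemes, including those with random switch, is also undetermined.

## Appendix A: Proof of Proposition 1

Let $F$ have $b$ rows and columns $f_1,\dots,f_n$. Put $\Sigma_B=I+F_BF_B^*$, and let $p_B$ be the density of $\mathcal{CN}(0,\Sigma_B)$. Empty determinants equal 1.

Draw $\xi\sim\mathcal{CN}(0,I_b)$. Given $\xi$, form a random set $\mathcal T$ by including each $j$ independently with probability $e^{-|f_j^*\xi|^2}$. Then
$$
\mathbb P[\mathcal T\supseteq B]=\mathbb E\,e^{-\|F_B^*\xi\|^2}=\frac1{\det(I+W_B)}.\tag{6}
$$
Define
$$
q(y)=2^{-n}\,\mathbb E\big[\det(2I+W_{\mathcal T})\,p_{\mathcal T}(y)\big].
$$
Expansion in principal minors gives $\det(2I+W_{\mathcal T})=\sum_{B\subseteq\mathcal T}\det(I+W_B)$. By (6), this has mean $2^n$. Hence $q$ is a probability density.

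Next let
$$
\rho(B)=\frac{\det(2I+W_B)}{\det(I+W_B)}=\det(2I-L_B).
$$
Adding an index $j$ to $B$ multiplies $\det(\beta I+W_B)$ by
$$
\beta+\|f_j\|^2-f_j^*F_B(\beta I+W_B)^{-1}F_B^*f_j,
$$
which is increasing in $\beta>0$. So $\rho$ is nondecreasing under inclusion. The same is true of $B\mapsto e^{-y^*\Sigma_B^{-1}y}$. Restricting the expectation to the event $\mathcal T\supseteq B$ and using (6), we obtain for every $B$ and $y$
$$
q(y)=2^{-n}\pi^{-b}\,\mathbb E\big[\rho(\mathcal T)e^{-y^*\Sigma_{\mathcal T}^{-1}y}\big]\ge2^{-n}\rho(B)\,p_B(y).
$$
With $Y=FX+Z$, it follows that
$$
h(Y)\le-\mathbb E\log q(Y)\le n\log2+b\log\pi+\mathbb E\big[\log\det\Sigma_{\mathcal B}+Y^*\Sigma_{\mathcal B}^{-1}Y-\log\rho(\mathcal B)\big].
$$
Finally, $F_B^*\Sigma_B^{-1}F_B=L_B$ and $\operatorname{tr}\Sigma_B^{-1}=b-\operatorname{tr}L_B$. Therefore
$$
\mathbb E[Y^*\Sigma_{\mathcal B}^{-1}Y\mid X,\mathcal B]=X_{\mathcal B}^*L_{\mathcal B}X_{\mathcal B}+b-\operatorname{tr}L_{\mathcal B}.
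$$
Subtracting $h(Z)=b\log(\pi e)$ completes the proof. ∎

## Appendix B: Proof of Proposition 4

Let $L_{\mathcal A}$ be the matrix $L$ of cut $\mathcal A$, padded with zeros on block 2. Put $P=4I-3\sum_{\mathcal A}\mu_{\mathcal A}L_{\mathcal A}$, so that $P\succeq I$. Up to an additive constant, the objective equals
$$
\tfrac14\Big[\sum_{\mathcal A}\mu_{\mathcal A}c_{\mathcal A,s}(K)-\operatorname{tr}PK\Big].
$$
Suppose that $P^{1/2}KP^{1/2}$ has an eigenvalue $x>1$. Lower this eigenvalue to 1, and let $\bar K$ be the matrix that replaces $K$. Then $\operatorname{tr}PK$ falls by $x-1$.

The difference $\bar K^{-1}-K^{-1}$ is positive semidefinite of rank one, and $\bar K^{-1}\preceq xK^{-1}$. Since $\widehat K^{-1}=(K^{-1})_{11}$, we have
$$
c_{\mathcal A,s}(K)=\log\det\big((K^{-1})_{11}+G^*G\big)-\log\det(K^{-1})_{11}.
$$
On passing to $\bar K$, the first determinant does not decrease, and the second grows by a factor of at most $x$. Each $c_{\mathcal A,s}$ therefore falls by at most $\log x\le x-1$, so the objective does not decrease.

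Repeating this step for every eigenvalue above 1 yields $0\prec K^\circ\preceq P^{-1}\preceq I$. ∎

## Appendix C: Proof of Proposition 5

We omit the subscripts $\mathcal A,s$. Put
$$
E=K_{12}(I+K_{22})^{-1}K_{21},\qquad D=L^{1/2}(I-K_{11}+E)L^{1/2}.
$$
Since $K_{22}\preceq I$, we have $K_{22}^{-1}\succeq2(I+K_{22})^{-1}$. Hence $0\prec\widehat K\preceq K_{11}-2E$, and in particular $0\preceq D\prec I$. The Schur complement of $K'$ is $(I+K_{11}-E)/2$. By (1),
$$
\begin{aligned}
c(K')-c(I)&=\log\det(I-D/2),\\
c(K)-c(I)&\le\log\det(I-D-L^{1/2}EL^{1/2})\le\log\det(I-D)-\operatorname{tr}LE.
\end{aligned}
$$
The last step uses the concavity of $\log\det$ and $(I-D)^{-1}\succeq I$. We also have $\operatorname{tr}L(K_{11}-I)=\operatorname{tr}LE-\operatorname{tr}D$. Substituting into the definition of $u$ gives
$$
u(K)-c(K')\le\operatorname{tr}\psi(D)+\tfrac12\operatorname{tr}L(K_{11}-I)-\tfrac12\operatorname{tr}(I-L),
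$$
where $\psi(y)=\frac14\log(1-y)-\frac y4-\log(1-\frac y2)$. Now $\psi(0)=0$ and
$$
\psi'(y)=-\frac{y^2}{4(1-y)(2-y)}\le0\qquad(0\le y<1).
$$
So $\operatorname{tr}\psi(D)\le0$, and
$$
u(K)-c(K')\le\tfrac12\operatorname{tr}(LK_{11}-I)\le\tfrac12\operatorname{tr}(K_{11}-I)=\operatorname{tr}(K_{11}-K_{11}').\tag{7}
$$

For block 2, use $K'_{kk}-K_{kk}=1-K'_{kk}\le-\log K'_{kk}$ and $K'_{22}\succeq I/2$. These give
$$
\operatorname{tr}(K_{22}'-K_{22})+\sum_{k\in\mathcal A^c:\,s_k=1}\log K_{kk}'-\log\det K_{22}'\le\sum_{k\in\mathcal A^c:\,s_k=1}\log2.\tag{8}
$$
Adding (7), (8) and $\log2$ for each listening relay in $\mathcal A^c$ proves the claim. ∎

## Appendix D: Proof of Proposition 6

We first allow the source $w$ antennas, each of power 1. The extra antennas are removed at the end. Asymptotic notation refers to $w\to\infty$ with all other parameters fixed.

*a) The network.* Put $\bar\tau=1-\tau$ and $\kappa=\log(1+\|V\|^2)$, where $\|V\|$ is the operator norm. Fix $\eta\in(0,\bar\tau)$. Choose $0=\Lambda_0<\Lambda_1<\dots<\Lambda_k$ such that
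$$
\eta\Lambda_\ell\ge\Lambda_{\ell-1}+\log(2k)+k\kappa+2.\tag{9}
$$
Let $a_\ell=(\bar\tau-\eta)\Lambda_\ell$ and $R_0=w\sum_\ell a_\ell$.

The relays form an array indexed by $(i,\ell)\in[1:w]\times[1:k]$. Relay $(i,\ell)$ hears only source antenna $i$, with gain $e^{\Lambda_\ell/2}$. The destination has $wm+k$ antennas and observes
$$
Y_i'=V(X_{i1},\dots,X_{ik})^T+Z_i'\quad(i\le w),\qquad
Y_\ell''=e^{wa_\ell/2}\sum_iX_{i\ell}+Z_\ell''\quad(\ell\le k).
$$

*b) Random switch achieves $R_0+wJ-O(1)$.* As in [13], each relay decodes its own part of the message and forwards it in the next block. Here the relays use independent on-off codebooks and listen wherever their codeword is zero. Each relay thus listens in an asymptotic fraction $\bar\tau$ of the slots, selected independently of the current source codewords.

Each source antenna superposes $k$ Gaussian layers, where layer $\ell$ has power $e^{-\Lambda_{\ell-1}}/k$. Relay $(i,\ell)$ decodes layers $1,\dots,\ell$ successively and keeps layer $\ell$. At this relay and at all stronger ones, layer $\ell$ has signal-to-interference-plus-noise ratio at least $e^{\Lambda_\ell-\Lambda_{\ell-1}}/(2k)$. By (9), it supports the rate
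$$
\bar\tau\big(\Lambda_\ell-\Lambda_{\ell-1}-\log(2k)\big)\ge a_\ell+\kappa.
$$

The multiple-access region of the second hop is a polymatroid. By [14], its largest sum rate subject to the individual caps $a_\ell+\kappa$ is
$$
\min_{\mathcal A}\Big\{I(X_{\mathcal A};Y',Y''\mid X_{\mathcal A^c})+\sum_\ell b_\ell(a_\ell+\kappa)\Big\},\tag{10}
$$
where $b_\ell$ is the number of relays of column $\ell$ in $\mathcal A^c$. Since the inputs are independent,
$$
I(X_{\mathcal A};Y'\mid X_{\mathcal A^c})=wJ-I(X_{\mathcal A^c};Y')\ge wJ-\kappa\sum_\ell b_\ell.
$$
Given $(S,Y',X_{\mathcal A^c})$, the active inputs in $\mathcal A$ are Gaussian with covariance at least $(\tau+\|V\|^2)^{-1}I\succeq e^{-\kappa}I$. Column $\ell$ contains such an input with probability $1-\bar\tau^{\,w-b_\ell}$. Conditioning on $S$ can only reduce the output entropy, so
$$
I(X_{\mathcal A};Y''\mid Y',X_{\mathcal A^c})\ge\sum_\ell(1-\bar\tau^{\,w-b_\ell})\,wa_\ell-k\kappa.
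$$
By convexity, $\bar\tau^{\,w-b}\le b/w+\bar\tau^{\,w}$ for $0\le b\le w$. Thus (10) is at least
$$
wJ+(1-\bar\tau^{\,w})R_0-k\kappa=R_0+wJ-O(1).
$$

*c) Deterministic switch achieves at most $R_0+w\Phi(\tau+2\eta)+o(w)$.* With a fixed schedule, an achievable rate $R$ satisfies the cut-set inequalities conditioned on $S$, for a common input law. Since $\Phi\ge0$, we may assume $R>R_0$. We bound joint output entropies by sums of individual ones. The contributions to a cut are as follows.

- A relay in column $\ell$ that listens with probability $p$ contributes at most $p\log(1+e^{\Lambda_\ell}/p)\le p\Lambda_\ell+1$.
- The output $Y_\ell''$ contributes at most $wa_\ell+\log(2w^2)$. It contributes zero if all of column $\ell$ is on the destination side.
- The outputs $Y'$ together contribute at most $wk\kappa$.

Let $p_\ell$ be the average listening probability in column $\ell$. Consider the cut with only this column on the destination side. For large $w$, (9) gives
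$$
R\le R_0-wa_\ell+wp_\ell\Lambda_\ell+w(1+k\kappa)+k\log(2w^2)\le R_0+w\Lambda_\ell(p_\ell-\bar\tau+2\eta).
$$
Hence $p_\ell\ge\bar\tau-2\eta$ for every $\ell$. On average, at most a fraction $\tau+2\eta$ of the relays transmit.

For $\lambda,x\ge0$ we have $1+\lambda x\le e^{\tau x}(1+\lambda/(e\tau))$. Hadamard's inequality in an eigenbasis of $V_B^*V_B$ then gives, for all $K\succeq0$,
$$
\log\det(I+V_BKV_B^*)\le\tau\operatorname{tr}K+\log\det\Big(I+\frac{V_BV_B^*}{e\tau}\Big).
$$
Average this over the states and sum over the $w$ rows of the array. It shows that $Y'$ contributes at most $w\Phi(\tau+2\eta)$ to the cut with all relays on the source side. That cut gives the stated bound.

*d) Removing the extra antennas.* Replace each source antenna by a new relay that hears only a single-antenna source, with gain $\gamma$. To obtain $M=1$, also replace each destination antenna by a new relay that is heard only by a single-antenna destination, with gain $\gamma$.

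The bound in c) remains valid for every $\gamma$. To see this, place the first group of new relays on the source side of each cut, and the second group on the destination side.

The rate in b) is approached as $\gamma\to\infty$. Fix a code from b) of length $n$, rate $R$ and error probability at most $\epsilon$, all of whose codewords meet the power constraints. Its decision regions can be approximated so that they depend on a finite quantization of each antenna's observations, with error probability at most $2\epsilon$.

Add an initial slot in which the source sends the message to the first group. Add a final slot in which the second group sends its quantization indices, using finite constellations with distinct sums. For large $\gamma$ the total error probability is at most $3\epsilon$. By Fano's inequality, an outer code then achieves the rate $((1-3\epsilon)nR-\log2)/(n+2)$, which can be made arbitrarily close to $R$.

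We have obtained networks with
$$
C-C^{\rm det}\ge w\big(J-\Phi(\tau+2\eta)\big)-o(w).
$$
They have $w(k+1)$ relays if $M$ is unrestricted, and $w(k+m+1)+k$ relays if $M=1$. Other values of $N$ are reached by adding disconnected relays. Let $w\to\infty$ and then $\eta\to0$. ∎

## Appendix E: Proof of Proposition 7

Fix a small $\epsilon>0$ and then a large $g$. Let $m=\lceil(\tau+3\epsilon)k\rceil\le k$, and draw $V$ with independent $\mathcal{CN}(0,g/k)$ entries. Asymptotic notation now refers to $k\to\infty$.

*a) Choice of $V$.* For $\beta\in\{1/\tau,1/(e\tau)\}$, write $f_\beta(|B|)=\mathbb E\log\det(I+\beta V_BV_B^*)$, and interpolate $f_\beta$ linearly. For $|B|=r$ and a further column $v$,
$$
f_\beta(r+1)-f_\beta(r)=\mathbb E\log\big(1+\beta v^*(I+\beta V_BV_B^*)^{-1}v\big).
$$
So $f_\beta$ is increasing and concave, with slope at most $\log(1+\beta g)$.

The quadratic form is at least the squared distance from $v$ to the column span of $V_B$. This squared distance is $g/k$ times a Gamma variable of shape $m-r$, whose mean logarithm is at least $\log(m-r-1)$. Hence
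$$
f_{1/\tau}(r+1)-f_{1/\tau}(r)\ge\log(\epsilon g)\qquad\text{for }r+1\le(\tau+2\epsilon)k.\tag{11}
$$

The function $\sigma\mapsto\log(1+\beta\sigma^2)$ is $\sqrt\beta$-Lipschitz. Therefore $\log\det(I+\beta V_BV_B^*)$ is $\sqrt{\beta g}$-Lipschitz in the standardized entries of $V$. By Gaussian concentration, it deviates from its mean by more than $k^{2/3}$ with probability at most $2e^{-ck^{4/3}}$, where $c>0$ does not depend on $k$. By a union bound, we can fix a matrix $V$ with no such deviation, for any $B$ and either $\beta$.

*b) The output nearly determines the active set.* Let $\mathcal B$ be the support of the on-off input $X$, and let $Y=VX+Z$. Given $\mathcal B=B$, we have $Y\sim\mathcal{CN}(0,\Sigma_B)$ with $\Sigma_B=I+V_BV_B^*/\tau$. Call $B$ *typical* if $\big||B|-\tau k\big|\le k^{2/3}$.

Suppose that $B,B'$ are typical and $|B\triangle B'|\ge2\epsilon k$. Then $|B\cup B'|\ge(\tau+\epsilon)k-o(k)$. By (11) and $\Sigma_B+\Sigma_{B'}\succeq\Sigma_{B\cup B'}$, the Bhattacharyya coefficient of the two output laws satisfies
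$$
\frac{\sqrt{\det\Sigma_B\det\Sigma_{B'}}}{\det\big((\Sigma_B+\Sigma_{B'})/2\big)}\le2^m e^{-\epsilon k\log(\epsilon g)+o(k)}\le e^{-k},
$$
provided $g$ is large enough.

There are at most $2^k$ candidates, and $\mathcal B$ is typical with probability tending to 1. So the maximum-likelihood typical set is within distance $2\epsilon k$ of $\mathcal B$ with probability tending to 1. Fano's inequality gives $H(\mathcal B\mid Y)\le k\mathcal H(2\epsilon)+o(k)$. Thus
$$
J=I(\mathcal B;Y)+\mathbb E\log\det\Sigma_{\mathcal B}\ge k\big(\mathcal H(\tau)-\mathcal H(2\epsilon)\big)+f_{1/\tau}(\tau k)-o(k).\tag{12}
$$

*c) Comparison with $\Phi$.* Since $f_{1/(e\tau)}$ is increasing and concave,
$$
\Phi(\tau)\le\tau k+f_{1/(e\tau)}(\tau k)+o(k).\tag{13}
$$
Let $r=\lfloor\tau k\rfloor$. For the random matrix and $|B|=r$, the mean of the inverse complex Wishart law gives
$$
\mathbb E\operatorname{tr}(V_B^*V_B)^{-1}=\frac kg\cdot\frac r{m-r}.
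$$
Apply the inequality $\log(1+x)-\log(1+x/e)\ge1-e/x$ to the eigenvalues of $V_B^*V_B/\tau$. This yields
$$
f_{1/\tau}(r)-f_{1/(e\tau)}(r)\ge r-\frac{e\tau kr}{g(m-r)}\ge r-\frac{k}{\epsilon g}.
$$
Together with (12) and (13), we obtain
$$
\frac\Delta k\ge\mathcal H(\tau)-\mathcal H(2\epsilon)-\frac1{\epsilon g}-o(1).
$$
Taking $\epsilon$ small, then $g$ large, and then $k$ large proves the proposition. ∎
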